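\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\rate}{\mathcal{E}}
\newcommand{\db}{d_{\rm B}}
\newcommand{\pe}{p_{\rm err}}

\title{A Short Proof of the Maxflow Bound for \\ Low-Rate Communication over Noisy Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider sending one of $M$ messages across a directed graph whose edges are noisy channels. Ling and Scarlett showed that if the channels are pairwise reversible, then the maxflow of the 1-hop error exponents is an achievable error exponent for the network. We give a short, self-contained proof of this theorem in its full generality. The main step is an elementary lemma on estimating a vertex of a tree, which allows every relay simply to decode and forward. The analysis of the whole network then reduces to the triangle inequality and Markov's inequality. The same argument recovers the known achievability bounds for general channels and for the zero-rate limit.
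\end{abstract}

\section{Introduction}

When a fixed number of messages is sent through a noisy network, a relay cannot wait until it is sure of the message, and must pass on tentative information. Ling and Scarlett \cite{maxflow} showed that this can be done well enough for error exponents to behave like flows. Their main theorem states that, on any directed graph of pairwise reversible channels, one can achieve the maxflow obtained by using the 1-hop exponents as edge capacities.

In their protocol, each relay computes the likelihoods of the source messages through the entire chain of preceding relays, and forwards a guess together with a confidence level. The analysis is an induction that alternates between two bounds, one on the law of a relay's state and one on the Bhattacharyya distance at the next node.

In this paper, we give a simpler proof, in which the relays make no inference about the source message. It has three parts:
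\begin{itemize}
    \item We show that a vertex of a tree can be estimated so that the error, measured along the tree, has an exponential moment at \emph{twice} the rate at which the Bhattacharyya distance grows (Lemma \ref{lem:tree}).
    \item We place the messages at the leaves of a star-shaped tree, and use this estimator to send an arbitrary vertex across one channel (Lemma \ref{lem:hop}).
    \item Every relay forwards the vertex that it decoded, and the destination picks the leaf closest to the vertices that arrive. Errors along a path are added using the triangle inequality, and one application of Markov's inequality covers all paths and all blocks (Section \ref{sec:main}).
\end{itemize}

\subsection{Related Work}

{\bf Two hops.} Error exponents for relaying one bit were first studied by Huleihel, Polyanskiy, and Shayevitz \cite{onebit} and by Jog and Loh \cite{jogloh}. Ling and Scarlett found the optimal exponent for binary-input channels \cite{teachlearn,binary}, and for any fixed number of messages over pairwise reversible channels \cite{multibit}.

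{\bf Larger networks.} The closest work is \cite{maxflow}, which contains all three theorems stated below and the only earlier proof of Theorem \ref{thm:main} that we know of. We take three ideas from that paper: pipelining independent blocks, routing along a path decomposition of the flow, and a star-shaped state space with a unary encoding. Our contribution is the decoding rule and the resulting analysis; see Section \ref{sec:compare} for a comparison. When the number of hops grows with the block length, one arrives at the distinct problem of information velocity (e.g., see \cite{velocity}).

{\bf Estimation in metric spaces.} Estimators built from pairwise Hellinger comparisons, as an alternative to maximum likelihood, go back to Le Cam \cite{lecam} and Birg\'e \cite{birge}, and our min-max rule is in this spirit. Exponential bounds for likelihood-type estimators, including in change-point models, appear in \cite{golubev}. The proof of Lemma \ref{lem:tree} adapts the classical observation that a minimax center of a tree is determined by two points on opposite sides of it (e.g., see \cite{kariv}), which is a form of the Helly property of subtrees.

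\section{Problem Setup}

Let $G=(V,E)$ be a finite directed graph with a source and a destination; cycles and parallel edges are allowed. Each edge $e$ carries a discrete memoryless channel (DMC) $P_e$ with finite alphabets, and the channels act independently. The source holds a uniformly random message $m\in\{1,\ldots,M\}$, where $M\ge2$. Every channel is used once in each of $n$ time steps, with an input that may depend on what its sending node has seen earlier. The destination then outputs an estimate $\hat m$. Writing $\pe(n,M,G)$ for the least possible value of $\p(\hat m\ne m)$, we define
\begin{equation}
    \rate_{M,G}=\liminf_{n\to\infty}-\frac1n\log\pe(n,M,G).
\end{equation}
Logarithms are natural. When $G$ is a single edge with channel $P$, this is the 1-hop exponent $\rate_{M,P}$. We let $|f_{M,G}|\in[0,\infty]$ be the maxflow from the source to the destination under the edge capacities $\rate_{M,P_e}$.

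A channel $P$ is \emph{pairwise reversible} \cite{sgb} if, for any two inputs $x$ and $x'$, the function
\begin{equation}
    \alpha\mapsto\sum_y P(y|x)^{1-\alpha}P(y|x')^{\alpha},\qquad 0<\alpha<1,
    \label{eq:reversible}
\end{equation}
is minimized at $\alpha=\frac12$. Our goal is to prove the following.

\begin{theorem}\label{thm:main}
{\em \cite[Thm.~1]{maxflow}} For any $M\ge2$ and any network $G$ of pairwise reversible channels,
\begin{equation}
    \rate_{M,G}\ge|f_{M,G}|.
\end{equation}
\end{theorem}
\begin{proof}
See Section \ref{sec:main}, which builds on the single-edge result of Section \ref{sec:hop}.
\end{proof}

The proof passes through a bound for arbitrary channels. Let $\db(Q,Q')=-\log\sum_y\sqrt{Q(y)Q'(y)}$ be the Bhattacharyya distance, write $P_x=P(\cdot|x)$, and set
\begin{equation}
    \tilde\rate_{M,P}=\max_{x_1,\ldots,x_M}\frac{1}{M(M-1)}\sum_{m\ne m'}\db(P_{x_m},P_{x_{m'}}),
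    \label{eq:tilde}
\end{equation}
where the sum is over ordered pairs and the value $\infty$ is allowed.

\begin{theorem}\label{thm:general}
{\em \cite[Sec.~VII-A]{maxflow}} For any $M\ge2$ and any network $G$, the exponent $\rate_{M,G}$ is at least the maxflow under the edge capacities $\tilde\rate_{M,P_e}$.
\end{theorem}
\begin{proof}
See Section \ref{sec:main}.
\end{proof}

In Section \ref{sec:further}, we obtain two more results from the same proof: a finite-length form of the bound, and the zero-rate theorem of \cite{maxflow}.

\section{Preliminaries}

We need two classical tools, both of which are also used in \cite{maxflow}.

\subsection{Flows}

The flow decomposition theorem \cite[Sec.~3.5]{amo} gives the following. If the capacities $c_e\in[0,\infty]$ admit a flow of value $F\in(0,\infty)$, then there are simple source-to-destination paths $p_1,\ldots,p_k$ and weights $f_1,\ldots,f_k>0$ such that
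\begin{equation}
    \sum_{i=1}^k f_i=F,\qquad\text{and}\qquad\sum_{i\,:\,e\in p_i}f_i\le c_e\quad\text{for every edge }e.
    \label{eq:paths}
\end{equation}

\subsection{1-hop Error Exponents}

By the Bhattacharyya distance between two codewords, we mean that between their output distributions. It is additive over coordinates, because the sum defining $\db$ factorizes for product distributions.

The next lemma is due to Shannon, Gallager, and Berlekamp. It is quoted without proof in \cite{maxflow}; we include a proof to show exactly where pairwise reversibility enters.

\begin{lemma}\label{lem:sgb}
{\em \cite[Thm.~3 and its proof]{sgb}} Let $P$ be a DMC.
\begin{itemize}
    \item[(i)] There are $M$ codewords of length $M!$ whose pairwise Bhattacharyya distances all equal $M!\,\tilde\rate_{M,P}$.
    \item[(ii)] If $P$ is pairwise reversible, then $\rate_{M,P}\le\tilde\rate_{M,P}$.
\end{itemize}
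\end{lemma}
\begin{proof}
For (i), let $x_1,\ldots,x_M$ attain the maximum in \eqref{eq:tilde}. Index the coordinates by the permutations $\pi$ of $\{1,\ldots,M\}$, and let codeword $m$ have $x_{\pi(m)}$ in coordinate $\pi$. For $m\ne m'$, the pair $(\pi(m),\pi(m'))$ equals each ordered pair of distinct indices $(M-2)!$ times, which gives the claim.

For (ii), assume that $\tilde\rate_{M,P}<\infty$, and consider any $M$ codewords of length $n$. Each coordinate contributes at most $\tilde\rate_{M,P}$ to their average pairwise distance. Hence, two of them have output distributions $Q,Q'$ with $\Delta=\db(Q,Q')\le n\tilde\rate_{M,P}$. Draw $Y$ from the product distribution $e^{\Delta}\sqrt{QQ'}$, and let $L=\log\frac{Q'(Y)}{Q(Y)}$. Then $L$ is a sum of $n$ independent terms, each bounded in absolute value by a constant $C$ depending only on $P$. The mean of each term is the logarithmic derivative at $\alpha=\frac12$ of a function of the form \eqref{eq:reversible}, and is therefore zero. It follows that $\e|L|\le C\sqrt n$. For any decoder, the error probabilities of these two messages sum to at least
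\begin{equation}
    \sum_y\min\{Q(y),Q'(y)\}=e^{-\Delta}\,\e\big[e^{-|L|/2}\big]\ge\exp\big(-n\tilde\rate_{M,P}-C\sqrt n/2\big),
\end{equation}
where the last step is Jensen's inequality. This proves (ii).
\end{proof}

\section{Transmission over a Single Edge}\label{sec:hop}

For an integer $K\ge1$, let $T_K$ be the tree consisting of $M$ arms of $K$ edges each, joined at a common center. We write $(m,j)$ for the vertex on arm $m$ at distance $j$ from the center, so that every $(m,0)$ denotes the center itself. There are $MK+1$ vertices, and the graph distance is
\begin{equation}
    d\big((m,j),(m',j')\big)=\begin{cases}|j-j'| & m=m'\\ j+j' & m\ne m'.\end{cases}
    \label{eq:star}
\end{equation}
Message $m$ will be represented by the leaf $\ell_m=(m,K)$. Distinct leaves are at distance $2K$.

The following lemma is all that we will need to know about an individual channel. We use the convention $a/\infty=0$.

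\begin{lemma}\label{lem:hop}
Let $P$ be a DMC with $c=\tilde\rate_{M,P}>0$, and let $a>0$. There is a code for sending a vertex of $T_K$ in at most $2K(a/c+M!)$ uses of $P$ such that, whichever vertex $s$ is sent, the decoded vertex $\hat s$ satisfies
\begin{equation}
    \e\big[e^{2a\,d(s,\hat s)}\big]\le e^a(MK+1)^2.
    \label{eq:hop}
\end{equation}
\end{lemma}

The factor of $2$ in the exponent is essential, since a vertex only needs to drift halfway from one leaf to another to become misleading. We construct the decoder first, and then the encoder.

\subsection{Estimation on a Tree}

\begin{lemma}\label{lem:tree}
Let $T$ be a finite tree with graph distance $d$, and let $a>0$. Suppose that each vertex $s$ is assigned a distribution $W_s$ on a finite set $\calY$, and that $\db(W_s,W_t)\ge a\,d(s,t)$ for all vertices $s,t$. Then there is a map $g:\calY\to T$ such that, for every vertex $s$,
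\begin{equation}
    \sum_y W_s(y)\,e^{2a\,d(s,g(y))}\le e^a|T|^2.
    \label{eq:tree}
\end{equation}
\end{lemma}
\begin{proof}
Given $y$, let $g(y)$ be a vertex $u$ minimizing
\begin{equation}
    \phi_y(u)=\max_s W_s(y)\,e^{2a\,d(s,u)}.
    \label{eq:decoder}
\end{equation}
The left-hand side of \eqref{eq:tree} is at most $\sum_y\phi_y(g(y))$. It therefore suffices to show that
\begin{equation}
    \phi_y(g(y))\le e^a\sum_{s,t}e^{a\,d(s,t)}\sqrt{W_s(y)W_t(y)},
    \label{eq:pointwise}
\end{equation}
because, by assumption, each of the $|T|^2$ terms in this sum totals at most $1$ over $y$.

We may assume that the values $W_s(y)$ are not all zero. Let $u=g(y)$, and let $s$ attain the maximum in $\phi_y(u)$. If $s=u$, then $\phi_y(u)=W_s(y)$, and the term with $t=s$ gives \eqref{eq:pointwise}. Otherwise, let $v$ be the neighbor of $u$ in the direction of $s$, and let $t$ attain the maximum in $\phi_y(v)$. Since $u$ is a minimizer,
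\begin{equation}
    W_t(y)\,e^{2a\,d(t,v)}=\phi_y(v)\ge\phi_y(u)\ge W_t(y)\,e^{2a\,d(t,u)}.
\end{equation}
As $W_t(y)>0$, we get $d(t,v)\ge d(t,u)$. Thus, $t$ lies on the $u$-side of the edge $uv$, while $s$ lies on the $v$-side, and so $d(s,u)+d(t,v)=d(s,t)+1$. We conclude that
\begin{equation}
    \phi_y(u)^2\le\phi_y(u)\,\phi_y(v)=W_s(y)W_t(y)\,e^{2a(d(s,t)+1)},
\end{equation}
and taking square roots gives \eqref{eq:pointwise}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:hop}}

Repeat each codeword in Lemma \ref{lem:sgb}(i) a total of $\lfloor a/(M!\,c)\rfloor+1$ times. This gives $M$ strings of a common length at most $a/c+M!$, with pairwise Bhattacharyya distances at least $a$. We call these strings the \emph{letters} $1,\ldots,M$, and encode the vertex $(m,j)$ by $K$ pairs of letters:
\begin{equation}
    \underbrace{[m\,m]\cdots[m\,m]}_{j\text{ pairs}}\ \underbrace{[1\,2]\cdots[1\,2]}_{K-j\text{ pairs}}.
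    \label{eq:word}
\end{equation}
This takes at most $2K(a/c+M!)$ channel uses.

Now compare the words for $(m,j)$ and $(m',j')$, where $j\le j'$. In each of the pairs numbered $j+1,\ldots,j'$, one word has $[1\,2]$ and the other has a repeated letter, so at least one letter differs. If $m\ne m'$, then the first $2j$ letters differ as well, for a total of at least $j+j'$. By \eqref{eq:star}, the words for any two vertices $s,t$ therefore differ in at least $d(s,t)$ letters, and their output distributions satisfy $\db(W_s,W_t)\ge a\,d(s,t)$. Decoding with the map $g$ from Lemma \ref{lem:tree} gives \eqref{eq:hop}. \hfill$\square$

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general} (Maxflow Bound)}\label{sec:main}

By Lemma \ref{lem:sgb}(ii), Theorem \ref{thm:general} implies Theorem \ref{thm:main}. Accordingly, set $c_e=\tilde\rate_{M,P_e}$, take any flow of value $F\in(0,\infty)$, and fix paths and weights satisfying \eqref{eq:paths}. We will show that $\rate_{M,G}\ge F$. This suffices whether the maxflow is finite or infinite, and there is nothing to prove if it is zero.

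\subsection{Description of the Protocol}

Fix an integer $K\ge1$, and define
\begin{equation}
    a_i=Kf_i,\qquad B=2K(K+k\,M!),\qquad N=\lfloor n/B\rfloor-|V|,
\end{equation}
where $n$ is large enough that $N\ge1$. On each of its edges, path $p_i$ uses the code of Lemma \ref{lem:hop} with $a=a_i$. We divide time into blocks of length $B$. In a single block, an edge $e$ can carry one codeword for every path through it, since \eqref{eq:paths} gives
\begin{equation}
    \sum_{i\,:\,e\in p_i}2K\Big(\frac{Kf_i}{c_e}+M!\Big)\le B.
\end{equation}
The nodes act as follows:
\begin{itemize}
    \item In each of the blocks $b=1,\ldots,N$, the source sends the leaf $\ell_m$ on every path.
    \item When a relay receives a codeword on path $p_i$, it decodes a vertex, and sends that vertex on the next edge of $p_i$ in the next block.
    \item Let $Z_{i,b}$ be the vertex decoded by the destination from the transmission that started on $p_i$ in block $b$. All of these arrive by time $n$, since each path has fewer than $|V|$ edges. The destination outputs a message $m'$ minimizing
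    \begin{equation}
        D(m')=\sum_{b=1}^N\sum_{i=1}^k a_i\,d(\ell_{m'},Z_{i,b}).
    \end{equation}
\end{itemize}

\subsection{Analysis of the Protocol}

Condition on the message $m$. Fix $(i,b)$, and let $\ell_m=S_0,S_1,\ldots,S_H=Z_{i,b}$ be the vertices held by the successive nodes of $p_i$. We have
\begin{equation}
    \e\big[e^{2a_i d(\ell_m,Z_{i,b})}\big]\le\e\bigg[\prod_{h=1}^He^{2a_i d(S_{h-1},S_h)}\bigg]\le\big(e^{a_i}(MK+1)^2\big)^{|V|}.
    \label{eq:path}
\end{equation}
Here the first step is the triangle inequality. The second holds because $H\le|V|$ and \eqref{eq:hop} bounds the conditional mean of the $h$-th factor given $S_0,\ldots,S_{h-1}$.

Different pairs $(i,b)$ occupy disjoint channel uses and are processed separately, so the $Z_{i,b}$ are independent. Multiplying \eqref{eq:path} over all pairs and using $\sum_ia_i=KF$, we obtain
\begin{equation}
    \e\big[e^{2D(m)}\big]\le e^{N\delta_K},\qquad\text{where }\ \delta_K=|V|\big(KF+2k\log(MK+1)\big).
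    \label{eq:moment}
\end{equation}

If $\hat m\ne m$, then $D(\hat m)\le D(m)$, and the triangle inequality gives
\begin{equation}
    2D(m)\ge D(m)+D(\hat m)\ge N\sum_{i=1}^k a_i\,d(\ell_m,\ell_{\hat m})=2K^2FN.
    \label{eq:error}
\end{equation}
By \eqref{eq:moment}, \eqref{eq:error}, and Markov's inequality,
\begin{equation}
    \p(\hat m\ne m)\le\exp\big(-N(2K^2F-\delta_K)\big).
    \label{eq:final}
\end{equation}
Since $N/n\to1/B$ as $n\to\infty$, it follows that
\begin{equation}
    \rate_{M,G}\ge\frac{2K^2F-\delta_K}{2K(K+k\,M!)}.
\end{equation}
We have $\delta_K=O(K)$, so the right-hand side tends to $F$ as $K\to\infty$. This completes the proof of both theorems. \hfill$\square$

\subsection{Comparison to Previous Work}\label{sec:compare}

The vertices of $T_K$ correspond to the (guess, confidence) states of \cite[Sec.~IV-C]{maxflow}. The distance \eqref{eq:star} is the pseudometric used there, up to scaling, and \eqref{eq:word} is a variant of the encoding used there. The proofs differ in what a relay estimates.

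In \cite{maxflow}, a relay estimates the \emph{source message}, so its rule and its performance depend on everything upstream. At each hop, a bound on the law of the state is converted into a Bhattacharyya bound, using an inequality for composite channels from \cite{multibit}. This is then converted back into a bound on the law of the next state, using a likelihood ratio tail bound and a case analysis of the two most likely messages.

Here, a relay estimates the \emph{vertex sent by its predecessor}, using only the law of the incoming channel. The guarantee \eqref{eq:hop} holds for every transmitted vertex, so it composes across hops in the single line \eqref{eq:path}. This removes both conversions and the induction linking them. In addition, exponential moments multiply over paths and blocks in the same way as over hops. We therefore treat all graphs at once, without passing through the series and edge-disjoint cases, and without applying a 1-hop coding theorem to the end-to-end channel.

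\section{Further Results}\label{sec:further}

The results in this section are by-products, and are not needed for Theorem \ref{thm:main}.

\subsection{A Finite-Length Bound}

Keeping $M$, $G$, and the flow fixed, choose $K=\lceil n^{1/3}\rceil$. Then $N=\Theta(n^{1/3})$, $2K^2N=n-O(n^{2/3})$, and $N\delta_K=O(n^{2/3})$. Hence, \eqref{eq:final} gives
\begin{equation}
    \pe(n,M,G)\le\exp\big(-nF+O(n^{2/3})\big).
\end{equation}

\subsection{Zero-Rate Error Exponents}

Define $E_G(0)=\lim_{R\to0^+}\liminf_{n\to\infty}-\frac1n\log\pe(n,\lceil e^{nR}\rceil,G)$, and let $E_P(0)$ be the same quantity for a single channel $P$.

\begin{theorem}\label{thm:zero}
{\em \cite[Thm.~4]{maxflow}} For any network $G$, the exponent $E_G(0)$ is at least the maxflow under the edge capacities $E_{P_e}(0)$.
\end{theorem}
\begin{proof}
If all of the distances $\db(P_x,P_{x'})$ are finite, then \cite[Thm.~4]{sgb} states that
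\begin{equation}
    E_P(0)=\max_q\sum_{x,x'}q(x)q(x')\,\db(P_x,P_{x'}),
\end{equation}
where $q$ ranges over input distributions. As in \cite{maxflow}, drawing $x_1,\ldots,x_M$ in \eqref{eq:tilde} independently from a maximizing $q$ shows that $\tilde\rate_{M,P}\ge E_P(0)$. If some distance is infinite, then $\tilde\rate_{M,P}=\infty$ and the same inequality holds. Thus, any flow of value $F\in(0,\infty)$ under the capacities $E_{P_e}(0)$ can be used in Section \ref{sec:main}, for every $M$.

Fix $M\ge3$ and $K\ge1$. By the Gilbert--Varshamov bound \cite[Ch.~5]{vanlint}, there is a $\gamma>0$ such that, for all large $N$, some set of at least $e^{\gamma N}$ words in $\{1,\ldots,M\}^N$ has pairwise Hamming distances at least $(1-2/M)N$. We use these words as the messages, which supports any rate $R<\gamma/B$ for large $n$. To send $w=(w_1,\ldots,w_N)$, the source transmits the leaf $\ell_{w_b}$ in block $b$. The relays are unchanged, and the destination minimizes $D(w')=\sum_{b,i}a_i\,d(\ell_{w'_b},Z_{i,b})$ over the messages $w'$.

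The bound \eqref{eq:moment} holds for $D(w)$ with the same proof, and \eqref{eq:error} holds with the lower bound $(1-2/M)\,2K^2FN$. Markov's inequality now gives
\begin{equation}
    E_G(0)\ge\frac{(1-2/M)\,2K^2F-\delta_K}{2K(K+k\,M!)}.
\end{equation}
Letting $K\to\infty$ and then $M\to\infty$, we obtain $E_G(0)\ge F$.
\end{proof}

\end{document}
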